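\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Mov{\operatorname{Mov}}
\def\Proj{\operatorname{Proj}}
\def\Supp{\operatorname{Supp}}

\begin{document}

\title[Flops over 3-dimensional quotients]{Flops between crepant resolutions of 3-dimensional quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the flopping curves on projective crepant resolutions of $\bC^3/G$ for all finite subgroups $G\subset\SL(3,\bC)$. Only two types occur: the $(-1,-1)$-curve and the $(0,-2)$-curve of width two. The resolutions are connected by Atiyah flops alone if and only if $G$ is reducible, contains a nontrivial scalar matrix, or is the tetrahedral group. For every other group some partial resolution contains the threefold $xy=z^2-w^4$ as a Zariski open subset.
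\end{abstract}

\maketitle

\section{Introduction}

A du Val singularity has exactly one crepant resolution. In dimension three existence survives but uniqueness does not. For a finite group $G\subset\SL(3,\bC)$ the $G$-Hilbert scheme is a crepant resolution of $\bC^3/G$ by~\cite{BKR}, and the other projective crepant resolutions are obtained from it by flops. In this paper we answer the question of which flops these are.

Flops of smooth threefolds form a large class, see~\cite{KM, BW}. The normal bundle of a flopping curve has degrees $(-1,-1)$, $(0,-2)$ or $(1,-3)$. The first case is the Atiyah flop. The second is the infinite series of Reid's pagodas, indexed by an integer $k\geq 2$ called the width. The third contains all flops of lengths $2$ to $6$.

For abelian $G$ the resolutions are toric, and toric geometry allows only Atiyah flops. Nolla de Celis and Sekiya~\cite{NS} proved the same for the cyclic, dihedral and tetrahedral subgroups of $\SO(3)$, by constructing all the resolutions. They found that the octahedral and icosahedral groups behave differently, so that a priori both $(0,-2)$-curves and $(1,-3)$-curves may flop there, and they left these two groups open. When all fibres of a resolution have dimension at most one, Wemyss's criterion~\cite{Wemyss} decides whether a given curve flops. For most groups, however, the central fibre contains surfaces. It is known in general that every projective crepant resolution is a moduli space of $G$-constellations~\cite{CI, Yamagishi}, and Donten-Bury and Grab~\cite{DG} computed the chambers of the movable cone for several such groups from Cox rings. These results do not identify the types of the flops.

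We show in Theorem~\ref{thm_types} that, for any $G$, a flopping curve is either a $(-1,-1)$-curve or a $(0,-2)$-curve of width two. In particular, $(1,-3)$-curves never flop. Theorem~\ref{thm_groups} says when the second type appears: exactly when $G$ is irreducible, has trivial centre and is not the tetrahedral group $A_4$. These groups form two infinite families of monomial groups, together with the simple groups of orders $60$ and $168$. For each of them the pagoda flop is unavoidable: there are two resolutions which no sequence of Atiyah flops joins.

We never list the resolutions of a given quotient. The restrictions come from a torus action for which the volume form has weight $1$ or $3$; we compare this number with the weights at the singular point produced by contracting a curve. For existence we use the finite generation of the Cox ring, which completes a single affine chart to a projective model. Section~\ref{sec_methods} sets up both tools. Section~\ref{sec_one} treats the groups for which the weight can be taken to be~$1$. For them we prove more: all singularities of terminal crepant models are nodes. Section~\ref{sec_three} deals with an arbitrary group and extends the result to Gorenstein orbifolds. In section~\ref{sec_irr} we construct the pagodas.

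\section{The methods}\label{sec_methods}

Throughout, $G\subset\SL(3,\bC)$ is a finite group, $X=\bC^3/G$, and $\zeta=e^{2\pi i/3}$. By $\Omega$ we denote the 3-form on $X$ induced by $dx_1\wedge dx_2\wedge dx_3$.

\subsection{Crepant models and the movable cone}

\begin{definition}
A \textbf{crepant model} of $X$ is a normal variety $W$ with a projective birational morphism $W\to X$ such that $\Omega$ generates the canonical sheaf of $W$. A \textbf{terminal model} is a crepant model with terminal singularities. A \textbf{resolution} of $X$ always means a smooth crepant model.
\end{definition}

The singular points of a terminal model are isolated compound du Val (cDV) points~\cite{Reid}, so they are hypersurface double points. All resolutions are isomorphic in codimension one, and we identify their divisors. Their common Cox ring is finitely generated by~\cite{BCHM}. We need the following consequence, which combines~\cite{HK} with the fact that threefold flops preserve smoothness~\cite[Thm~2.4]{Kollar}. For the present setting see~\cite[Sect.~2.2]{DG} and~\cite[Sect.~3.2]{Yamagishi}.

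\begin{theorem}\label{thm_mds}
Let $Y$ be a resolution. The cone $\Mov(Y)$ of movable divisors is the support of a finite fan whose maximal cones, the chambers, are the nef cones of the resolutions. For a movable divisor $D$ the variety
$$W_D=\Proj\bigoplus_{m\geq0}H^0(Y,mD)$$
is a crepant model. It depends only on the smallest cone of the fan containing $D$, and every resolution on which $D$ is nef maps onto it. If $D$ is in the interior of $\Mov(Y)$, these morphisms are small and $W_D$ is terminal.
\end{theorem}

A \textbf{wall} is a common facet of two chambers. It corresponds to a flop $Y\to W\leftarrow Y'$, and we call $W$ the model of the wall. This is an \textbf{Atiyah flop} if all singularities of $W$ are nodes (ordinary double points).

A function or form $f$ has \textbf{weight} $m$ for an action of $\bC^*$, or of the unit circle, if $t^*f=t^mf$.

\begin{lemma}\label{lem_lift}
A linear action of $\bC^*$ on $\bC^3$ commuting with $G$ lifts to every crepant model $W$.
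\end{lemma}

\begin{proof}
Since $X$ is $\bQ$-factorial, $W$ has an ample divisor $-D$ with $D$ effective and exceptional. Then $W=\Proj\bigoplus H^0(W,-mD)$, and the summands are ideals of $\cO(X)$ defined by lower bounds on the valuations of the exceptional divisors. By~\cite{IR} each of these valuations is, up to a factor, the restriction of a monomial valuation in coordinates diagonalizing an element of $G$. These coordinates can be chosen to diagonalize $\bC^*$ too, so the ideals are invariant.
\end{proof}

\subsection{Flopping curves}

\begin{definition}
A complete irreducible curve $C$ on a smooth threefold with $K\cdot C=0$ is a \textbf{flopping curve} if an analytic neighbourhood of $C$ admits a proper map onto a normal space which contracts $C$ to a point and is an isomorphism elsewhere.
\end{definition}

Every curve contracted in a flop is a flopping curve in this sense.

\begin{theorem}[{\cite{Laufer}, \cite[Sect.~5]{Reid}, \cite{KM}}]\label{thm_known}
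A flopping curve $C$ is isomorphic to $\bP^1$ and contracts to an isolated cDV point $p$. One of the following holds.
\begin{enumerate}
\item The point $p$ is $xy=z^2-w^{2k}$, where $k\geq1$ is the width. The normal bundle of $C$ has degrees $(-1,-1)$ for $k=1$ and $(0,-2)$ for $k\geq2$.
\item The normal bundle has degrees $(1,-3)$. A general hyperplane section through $p$ is of type $D$ or $E$, so the quadratic part of the equation of $p$ has rank one.
\end{enumerate}
\end{theorem}

Let
$$P=\{xy=z^2-w^4\}\subset\bC^4 ,$$
with the residue form $dy\wedge dz\wedge dw/y$. Any threefold $xy=\ell_1\ell_2$, where $\ell_1,\ell_2$ are independent linear forms in $z$ and $w^2$, is isomorphic to $P$. There are two small resolutions of $P$, the graphs of the functions $x/(z-w^2)$ and $x/(z+w^2)$. On the graph of either function, the pole divisor of the other has degree $-1$ on the exceptional curve.

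A birational morphism between threefolds with chosen 3-forms will be called \textbf{volume preserving} if it identifies the forms up to a nonzero constant.

\begin{proposition}\label{prop_extend}
If there is a volume preserving birational morphism $P\to X$, then $P$ is a Zariski open subset of the model of some wall.
\end{proposition}

\begin{proof}
Let $Y$ be a resolution. The valuation of a prime divisor of $P$ has a centre on $X$, hence on $Y$. The form $\Omega$ has order zero along this divisor, while it vanishes along every divisor exceptional over $Y$. Therefore every prime divisor of $P$ is also a divisor on $Y$.

Choose generators $f_1,\ldots,f_n$ of $\cO(P)$, and let $D$ be the smallest effective divisor on $Y$ with all $f_i\in H^0(Y,D)$. The sections $1,f_1,\ldots,f_n$ have no common divisorial zero, so $D$ is movable. No component of $D$ is a divisor on $P$, and $P$ is normal. Hence
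$$\cO(P)\subset\bigcup_mH^0(Y,mD)=\cO(Y\setminus\Supp D)\subset\cO(P).$$
Thus the chart of $W_D$ where the section $1$ does not vanish is $P$. A resolution whose chamber contains $D$ maps to $W_D$. Since $P$ is terminal, it restricts over $P$ to one of the two small resolutions.

Both occur. Suppose that one such resolution restricts to the graph of $x/(z-w^2)$, the other case being symmetric. The pole divisor $N$ of $x/(z+w^2)$ on $Y$ moves in a pencil without fixed components. As the fan is finite, some chamber contains $D+\varepsilon N$ for all small $\varepsilon\geq0$. On its resolution $N$ is nonnegative on the exceptional curve over $P$, so this resolution restricts to the other graph.

Take a convex neighbourhood of $D$ in $\Mov(Y)$ which meets only cones containing $D$. A general segment in it joins the two chambers and passes from chamber to chamber through walls. At one of these walls the small resolution of $P$ changes. The model of this wall maps to $W_D$, and over $P$ it is dominated by both small resolutions. So it is isomorphic to $W_D$ over $P$.
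\end{proof}

\begin{lemma}\label{lem_parity}
If the flop across a wall is not an Atiyah flop, then the two adjacent resolutions cannot be joined by a sequence of Atiyah flops.
\end{lemma}

\begin{proof}
Call a wall special if its model has a singular point other than a node. It suffices to show that a general loop in the interior of $\Mov(Y)$ crosses special walls an even number of times. The interior is convex, so the loop bounds a disc in general position. This reduces the claim to a small loop around an interior cone of codimension two.

Let $W$ be the terminal model of such a cone. The cones containing it form a complete fan in the plane $N^1(Y)/N^1(W)$. The model in the direction of a divisor $D$ is $\Proj_W\bigoplus\cO_W(mD)$, and it is singular exactly when this direction is a wall. Each singular germ of $W$ is a double cover of a smooth germ. The covering involution acts by $-1$ on the local analytic class group, as in Koll\'ar's construction of flops~\cite{Kollar}. Hence the models for $D$ and $-D$ have the same analytic singularities, and the special walls come in opposite pairs.
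\end{proof}

\subsection{Weights at a double point}

Let $\bC^*$ act on a crepant model so that $\Omega$ has weight $\ell>0$ and some nonzero function on $X$ has positive weight. Let $p$ be either a singular point of a terminal model or the image of a flopping curve $C$ on a resolution. An isolated singular point is fixed by the action. A flopping curve is invariant, because some neighbourhood of it contains no other complete curve. In both cases the unit circle acts on the germ at $p$, and $\Omega$ generates the canonical module of this germ.

By averaging we choose holomorphic generators of the maximal ideal $\fm$ at $p$ with weights $d_1,\ldots,d_4$, and an equation $f$ of weight $d$. The substitutions in the formal splitting lemma preserve weights. So in formal coordinates $x_1,\ldots,x_4$ with the same weights
$$f=q(x_1,\ldots,x_r)+g(x_{r+1},\ldots,x_4),$$
where $q$ is a nondegenerate quadratic form, $r\geq1$, and $g$ has order at least $3$. The point is a node exactly when $r=4$. The inequalities in the next lemma go back to Saito~\cite{Saito}. We include the argument, since the signs of the weights are not known in advance.

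\begin{lemma}\label{lem_weights}
If $r<4$, then $0<d_i<d/2$ for all $i>r$, and
\begin{equation}\label{eq_weight}
\ell=d_{r+1}+\cdots+d_4+\frac{r-2}{2}\,d .
\end{equation}
\end{lemma}

\begin{proof}
The form $\Omega$ and the residue of $dx_1\wedge\cdots\wedge dx_4/f$ differ by a unit, so $\ell=\sum d_i-d$. Nondegeneracy of $q$ gives $d_1+\cdots+d_r=rd/2$, and~\eqref{eq_weight} follows.

The critical point of $g$ is isolated, so no coordinate axis is critical. Thus for every $i>r$ the series $g$ contains a monomial $x_i^kx_j$ with $k\geq2$ and $j>r$, where possibly $j=i$. It satisfies $kd_i+d_j=d$. If $d=0$, choosing $i$ with $|d_i|$ maximal shows that $d_i=0$ for all $i>r$. Then $\ell=0$, which is false.

So $d\neq0$. Let $m$ and $M$ be the smallest and the largest of the numbers $d_i/d$ for $i>r$. If $m\leq0$, then $M\geq1-2m>0$, and hence $m\leq1-2M\leq4m-1$, a contradiction. Therefore $m>0$, and $m\leq1-2M$ gives $M<1/2$.

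It remains to see that $d>0$. For $r\geq2$ this follows from~\eqref{eq_weight}. For $r=1$ all four weights have the sign of $d$, and there is a nonzero function of positive weight.
\end{proof}

\section{Reducible representations and groups containing scalars}\label{sec_one}

\begin{theorem}\label{thm_nodes}
Assume that $G$ is reducible or contains $\zeta I$. Then every singular point of every terminal model of $X$ is a node, and every flopping curve on a resolution of $X$ is a $(-1,-1)$-curve.
\end{theorem}

\begin{proof}
If $G$ is reducible, write $\bC^3$ as the sum of an invariant line and an invariant plane, and let $\bC^*$ scale the line only. If $\zeta I\in G$, the action of the scalars on $X$ factors through $\bC^*/\langle\zeta\rangle\simeq\bC^*$, and we use this quotient. In both cases $\Omega$ has weight $\ell=1$, there are invariant polynomials of positive weight, and the action lifts by Lemma~\ref{lem_lift}.

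Suppose that $r<4$. For $r=2$, Lemma~\ref{lem_weights} gives $\ell=d_3+d_4\geq2$. For $r=3$ it gives $\ell=d_4+d/2>2$. For $r=1$ all weights are positive, so $f$ is a weighted homogeneous polynomial. The weights are coprime, since their greatest common divisor divides $\ell$. The weighted blow-up then has discrepancy $\sum d_i-d-1=0$, which is impossible at a terminal point, see~\cite[Thm~4.6]{YPG}. Hence $r=4$.
\end{proof}

\section{Flopping curves for an arbitrary group}\label{sec_three}

For a general group we have only the action of the scalars, for which $\ell=3$.

\begin{theorem}\label{thm_types}
Let $G\subset\SL(3,\bC)$ be any finite group and let $C$ be a flopping curve on a resolution $Y$ of $\bC^3/G$. Then $C$ is a $(-1,-1)$-curve or a $(0,-2)$-curve of width two.
\end{theorem}

To exclude $(1,-3)$-curves we first locate the attracting component of the fixed locus.

\begin{lemma}\label{lem_source}
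Assume that $C$ contracts to a point with $r=1$. Then all fixed points of $\bC^*$ near $C$ lie on $C$. Moreover, either $C$ is pointwise fixed with normal weights $(1,2)$, or it contains a fixed point with tangent weights $(1,1,1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_weights} the holomorphic generators of $\fm$ all have positive weights. Near $C$ their common zero set is $C$, which gives the first claim. Consider the neighbourhood of $C$ where their absolute values are less than a small constant. It is preserved by $0<t\leq1$, and all its points tend to $C$ as $t\to0$.

Since $Y$ is projective over the cone $X$, every point of $Y$ has a limit as $t\to0$. By~\cite{BB} a dense open subset is attracted to one component $F$ of the fixed locus, and the normal weights of $F$ are positive. By the above $F$ meets $C$, and so $F\subset C$. The normal weights add up to the weight of $\Omega$, which is $3$.
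\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_types}]
If $C$ is a $(0,-2)$-curve of width $k$, then $r=3$ and $g$ has order $2k$. Hence $d=2kd_4$, and~\eqref{eq_weight} reads $3=(k+1)d_4$. Thus $k=2$.

Now assume that the normal bundle is $\cO(1)\oplus\cO(-3)$. Then $r=1$, and we go through the two cases of Lemma~\ref{lem_source}.

Suppose that $C$ contains a fixed point $y_0$ with weights $(1,1,1)$, and let $y_\infty$ be the other fixed point of $C$. The degree of an equivariant line bundle on $C$ is its weight at $y_0$ minus its weight at $y_\infty$. The subbundle $\cO(1)$ of the normal bundle is unique, hence invariant, and so it has weight $0$ at $y_\infty$. The fixed locus therefore has positive dimension at $y_\infty$. It cannot lie in $C$, which contradicts the lemma.

Suppose that $C$ is pointwise fixed. Its conormal bundle is $L_1\oplus L_2$, where $L_j$ has weight $j$ and the two degrees are $-1$ and $3$ in some order. On the formal neighbourhood of $C$ the sheaf of functions of weight $1$ is $L_1$. The sheaf of functions of weight $2$ is an extension of $L_2$ by $L_1^{\otimes2}$. By the theorem on formal functions, their global sections are the parts $R_1$ and $R_2$ of weights $1$ and $2$ in the complete local ring at $p$.

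If $\deg L_1=3$, then $\dim R_1=4$ and all $d_i$ equal $1$. This contradicts $d_2<d/2=d_1$. Hence $\deg L_1=-1$, so $R_1=0$ and
$$\dim R_2\geq\chi(\cO(-2))+\chi(\cO(3))=3 .$$
The space $R_2$ injects into $\fm/\fm^2$, and $d_1$ is strictly the largest weight. Therefore $d_2=d_3=d_4=2$, and~\eqref{eq_weight} gives $d=6$ and $d_1=3$. The germ at $p$ is thus $x_1^2+g=0$, where $g$ defines a smooth plane cubic.

The fixed locus of $-1\in\bC^*$ in this germ is the cone $x_1=g=0$. Near $C$ the fixed locus of $-1$ is a smooth surface containing $C$. This surface resolves the cone with the single exceptional curve $C\simeq\bP^1$. But every resolution of a cone over an elliptic curve has an elliptic exceptional curve, a contradiction.
\end{proof}

\begin{corollary}\label{cor_orbifold}
Let $Z$ be a quasi-projective threefold with Gorenstein quotient singularities, and let $\varphi\colon Z'\to Z$ be a projective crepant resolution. Every flopping curve contracted by $\varphi$ is a $(-1,-1)$-curve or a $(0,-2)$-curve of width two.
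\end{corollary}

\begin{proof}
Identify a neighbourhood $U$ of the image of the curve with the quotient of a ball in some $X=\bC^3/G$. We show that $\varphi$ agrees over $U$ with a resolution of $X$. Choose a $\varphi$-ample divisor $-D$ with $D$ effective and exceptional, and choose any resolution $Y\to X$. Over $U$ the manifolds $Z'$ and $Y$ are isomorphic in codimension one, as both are crepant. An exceptional prime divisor of $Y$ remains irreducible over $U$, because paths in its smooth locus can be moved there by scaling. So $D$ corresponds over $U$ to an exceptional divisor $D_0$ on $Y$.

The ring $\bigoplus H^0(Y,-mD_0)$ is finitely generated, since the Cox ring is. Its $\Proj$ carries the action of the scalars and coincides with $Z'$ over $U$. By scaling it is smooth and crepant everywhere, and Theorem~\ref{thm_types} applies.
\end{proof}

\section{Irreducible representations with trivial centre}\label{sec_irr}

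\begin{theorem}\label{thm_groups}
For a finite group $G\subset\SL(3,\bC)$ the following are equivalent.
\begin{enumerate}
\item The group $G$ is reducible, or contains $\zeta I$, or is isomorphic to $A_4$.
\item Every flopping curve on every resolution of $\bC^3/G$ is a $(-1,-1)$-curve.
\item Any two resolutions of $\bC^3/G$ are joined by a sequence of Atiyah flops.
\end{enumerate}
If these conditions fail, the model of some wall contains $P$ as a Zariski open subset.
\end{theorem}

The main step is the following proposition, whose proof occupies the rest of the paper.

\begin{proposition}\label{prop_maps}
If $G$ is irreducible, $\zeta I\notin G$ and $G\not\simeq A_4$, then there is a volume preserving birational morphism $P\to\bC^3/G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_groups}]
If $G$ is reducible or contains $\zeta I$, then (2) and (3) follow from Theorem~\ref{thm_nodes}. For $A_4$ they are due to Nolla de Celis and Sekiya~\cite{NS}. They show that all resolutions are obtained from the $G$-Hilbert scheme by successive flops of single $(-1,-1)$-curves, and that no other curves flop.

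If (1) fails, Propositions~\ref{prop_maps} and~\ref{prop_extend} give a wall whose model contains $P$. The adjacent resolutions contain a $(0,-2)$-curve of width two, so (2) fails. By Lemma~\ref{lem_parity}, (3) fails too.
\end{proof}

By the classification of finite subgroups of $\SL(3,\bC)$, see~\cite{Blichfeldt, YY}, an irreducible group not containing $\zeta I$ is either monomial or one of the simple groups of orders $60$ and $168$.

\subsection{Monomial groups}\label{sec_monomial}

Let $G$ be monomial and irreducible with $\zeta I\notin G$, and let $A$ be its diagonal subgroup. Then $A\neq1$, and $G/A$ is $\bZ_3$ or $S_3$. After conjugation by a diagonal matrix, $G$ contains the matrix $\tau$ of a cyclic permutation.

Let $\iota$ be minus the matrix of a transposition. If $G/A=S_3$, then $h\iota\in G$ for some diagonal $h$ of determinant one, and hence $h\tau^{-1}h^{-1}\tau\in A$. The endomorphism $h\mapsto h\tau^{-1}h^{-1}\tau$ of the diagonal torus of $\SL(3,\bC)$ has kernel $\langle\zeta I\rangle$, so it is bijective on $A$. It follows that $\zeta^j\iota\in G$ for some $j$, and squaring shows that $\zeta^j=1$. Thus
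$$G=A\rtimes\langle\tau\rangle\qquad\text{or}\qquad G=A\rtimes\langle\tau,\iota\rangle .$$

As in Ito's work~\cite{Ito}, we use the central triangle of the junior simplex. Put $Q(i,j,k)=i^2+j^2+k^2-ij-jk-ki$.

\begin{lemma}\label{lem_toric}
The group of $A$-invariant Laurent monomials has a basis $a,b,c$ which $\tau$ permutes cyclically and on which $\iota$, if it belongs to $G$, acts as minus a transposition. The form $\Omega$ is proportional to $da\wedge db\wedge dc$. In the dual basis, the cone $\sigma$ of the toric variety $\bC^3/A$ is spanned by the cyclic shifts of a vector $\alpha\in\bZ^3$ with coordinate sum $1$, and $Q(\alpha)=|A|$.
\end{lemma}

\begin{proof}
Let $N\supset\bZ^3$ be the lattice of one-parameter subgroups of $(\bC^*)^3/A$. Let $\Lambda$ be its intersection with the plane of vectors with coordinate sum $1$. Identify this plane with $\bC$ so that $\frac13(1,1,1)$ is the origin and $\tau$ is multiplication by $\zeta$. Since $\bZ[\zeta]$ is a principal ideal domain, we may rescale so that $\Lambda$ is a coset of $(1-\zeta)\bZ[\zeta]$. This coset is $\zeta$-invariant, so it lies in $\bZ[\zeta]$. It does not contain $0$, as $\zeta I\notin A$. Up to sign, then, $\Lambda=1+(1-\zeta)\bZ[\zeta]$.

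The points $1,\zeta,\zeta^2$ form a basis of $N$. They are the points of $\Lambda$ nearest to the origin, so $G/A$ permutes them. Let $a,b,c$ be the dual basis. The three points add up to $(1,1,1)$ in $N$, so $a,b,c$ have degree one, which gives the sign in the action of $\iota$. Also $abc=x_1x_2x_3$, which gives the claim on $\Omega$. Finally, $|A|$ is the determinant of the circulant matrix of $\alpha$, which is $Q(\alpha)$.
\end{proof}

\begin{lemma}\label{lem_points}
The cone $\sigma$ contains the positive octant. It contains $(-1,1,1)$ if $|A|\geq13$. It contains a permutation of $(-1,0,2)$ unless $|A|$ is $4$ or $13$.
\end{lemma}

\begin{proof}
On the plane of coordinate sum $1$, the function $Q$ is the norm of $\bZ[\zeta]$, that is, the squared distance from the centre. The section of $\sigma$ is an equilateral triangle, and its inscribed disc is $Q\leq|A|/4$. The vectors $(1,0,0)$, $(-1,1,1)$ and $(-1,0,2)$ have norms $1$, $4$ and $7$. Up to permutation, the vectors with $1<Q<28$ are as follows.
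$$\begin{array}{c|cccccc}
Q&4&7&13&16&19&25\\ \hline
\alpha&(-1,1,1)&(-1,0,2)&(-2,1,2)&(3,-1,-1)&(-2,0,3)&(-3,2,2)
\end{array}$$
For $Q=7$ the required point is $\alpha$ itself. The other cases not covered by the disc follow from
\begin{align*}
13(-1,1,1)&=9(-2,1,2)+(2,-2,1)+3(1,2,-2),\\
4(2,0,-1)&=3(3,-1,-1)+(-1,3,-1),\\
19(-1,0,2)&=14(-2,0,3)+3(3,-2,0)+2(0,3,-2),\\
5(-1,0,2)&=3(-3,2,2)+2(2,-3,2).\qedhere
\end{align*}
\end{proof}

If $|A|=4$, then $G$ is the tetrahedral or the octahedral group. If $\iota\in G$ and $|A|>4$, then $\alpha$ has two equal coordinates, so $|A|\geq16$ and $\sigma$ contains the cone belonging to the octahedral group. This inclusion gives a volume preserving birational morphism of toric varieties which commutes with $\tau$ and $\iota$. Passing to quotients, we reduce Proposition~\ref{prop_maps} for all groups $A\rtimes\langle\tau,\iota\rangle$ to the octahedral group, treated in section~\ref{sec_24}.

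\subsection{Trihedral groups}

Let $G=A\rtimes\langle\tau\rangle$ with $|A|\geq7$. The function field of $X$ is $\bC(a,b,c)^\tau$. Denote by $e_1,e_2,e_3$ the elementary symmetric functions of $a,b,c$.

\begin{lemma}\label{lem_coords}
There are functions $\lambda,\mu$ with $\bC(a,b,c)^\tau=\bC(e_1,\lambda,\mu)$ and $de_1\wedge d\lambda\wedge d\mu=\pm\,da\wedge db\wedge dc$, such that for $n=\lambda^2-\lambda\mu+\mu^2$
$$e_2=e_1(\lambda+\mu)-3n,\qquad e_3=e_1\lambda\mu-\lambda^3-\mu^3 .$$
\end{lemma}

\begin{proof}
Write the M\"obius transformation with $a\mapsto b\mapsto c\mapsto a$ as $t\mapsto(\lambda t-n)/(t-\mu)$. Its coefficients are $\tau$-invariant. It has order three, so the square of its trace equals its determinant. This gives $n=\lambda^2-\lambda\mu+\mu^2$. Hence $\bC(a,b,c)=\bC(a,\lambda,\mu)$. As $e_1$ has degree three in $a$, the invariant field is $\bC(e_1,\lambda,\mu)$.

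Summing $ab=\lambda a+\mu b-n$ cyclically gives $e_2$. Multiplying by $c$ before summing gives $3e_3=(\lambda+\mu)e_2-ne_1$, which is the formula for $e_3$. Finally, put $\delta=\lambda-\mu$ and $a=\mu+\delta\theta$. Then $b=\mu+\delta(1-1/\theta)$ and $c=\mu+\delta/(1-\theta)$, and both 3-forms equal
\[\pm\,\delta\,\frac{(\theta^2-\theta+1)^2}{\theta^2(1-\theta)^2}\;d\theta\wedge d\lambda\wedge d\mu .\qedhere\]
\end{proof}

We now identify $\bC(P)$ with this field so that the 3-forms agree. To get a morphism $P\to X$, we must check that functions on $X$ have no pole along any prime divisor of $P$. Extend the valuation $v$ of such a divisor to $\bC(a,b,c)$. It suffices that
\begin{equation}\label{eq_cone}
(v(a),v(b),v(c))\in\sigma .
\end{equation}
Up to order, these three numbers are read off from $v(e_1),v(e_2),v(e_3)$ by the Newton polygon. If no $e_i$ has a pole, they are nonnegative and~\eqref{eq_cone} holds. The cone $\sigma$ is invariant under cyclic shifts, and we are free to compose the identification with the transposition of $b$ and $c$.

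\smallskip
\emph{The case $|A|\neq13$.} Set
$$w=\lambda,\qquad y=\mu,\qquad z=e_1\mu,\qquad x=e_1(z-w^2).$$
These functions generate the field and satisfy $xy=z(z-w^2)$. The residue form $dy\wedge dz\wedge dw/y$ equals $\pm\,de_1\wedge d\lambda\wedge d\mu$. We have
$$e_1=\frac zy=\frac{x}{z-w^2},\qquad e_2=e_1(w+y)-3(w^2-wy+y^2),\qquad e_3=w(z-w^2)-y^3 .$$
The only divisor of poles is $y=z-w^2=0$, where the $e_i$ have orders $(-1,-1,1)$. The vector in~\eqref{eq_cone} is then a permutation of $(-1,0,2)$. By Lemma~\ref{lem_points} it lies in $\sigma$, after transposing $b$ and $c$ if necessary.

\smallskip
\emph{The case $|A|=13$.} Set
$$w=\frac n\mu,\qquad z=\frac{e_3}w,\qquad y=\frac{\lambda z}\mu,\qquad x=\frac{z(z+w^2)}y .$$
With $t=\mu/\lambda=z/y$ we have $\lambda=wt/(1-t+t^2)$, so these functions generate the field. Moreover
$$de_1\wedge d\lambda\wedge d\mu=de_3\wedge\frac{d\lambda}\lambda\wedge\frac{d\mu}\mu=d(zw)\wedge\frac{dw}w\wedge\frac{dt}t=\pm\frac{dy\wedge dz\wedge dw}{y}.$$
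Lemma~\ref{lem_coords} gives
$$e_1=\frac1w\Bigl(x+3y-2z+w^2-\frac{2y^2}z+\frac{y^3}{z^2}\Bigr),\qquad e_2=x+\frac{y^2}z,\qquad e_3=zw .$$
On $xy=z(z+w^2)$ there are three prime divisors with $zw=0$.
\begin{itemize}
\item Along $y=z=0$ both $y$ and $z$ have order one, and the $e_i$ are regular.
\item Along $w=0$ the $e_i$ have orders $(-1,0,1)$. The vector in~\eqref{eq_cone} is a permutation of $(-1,1,1)$, and every such permutation lies in $\sigma$.
\item Along $x=z=0$ the orders are $(-2,-1,1)$. The vector is a permutation of $(-2,1,2)$, hence a cyclic shift of $\alpha$ after transposing $b$ and $c$ if necessary.
\end{itemize}
This proves Proposition~\ref{prop_maps} for trihedral groups. The smallest case is the group of order $21$: at least one of the three flops between its four resolutions, counted in~\cite{DG}, is a pagoda flop.

\subsection{The 24-element group}\label{sec_24}

The three remaining quotients are hypersurfaces $F=0$ in $\bC^4$, and $\Omega$ is proportional to the residue form. Suppose that a birational polynomial substitution with Jacobian $J$ turns $F$ into a constant multiple of $JF'$, where $F'$ is nonconstant and coprime to $J$. Then it induces a birational morphism $\{F'=0\}\to\{F=0\}$, and taking residues shows that this morphism is volume preserving.

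Let $G$ be the rotation group of the cube. Its invariants are generated by the elementary symmetric functions $s,s_2,s_3$ of $x_1^2,x_2^2,x_3^2$ and by $K=27x_1x_2x_3\prod_{i<j}(x_i^2-x_j^2)$. For $u=s^2-3s_2$ and $q=2s^3-9ss_2+27s_3$, the formula for the discriminant of a cubic gives the relation
$$K^2=(q+s^3-3su)(4u^3-q^2).$$
Substitute $q=um$ and $K=u(4u-m^2)w$. The Jacobian is $u^2(4u-m^2)$, and after dividing by it we obtain
$$u(m-3s-4w^2)+s^3+m^2w^2=0 .$$
In the coordinates $y=m-3s-4w^2$ and $x'=-u-w^2(y+6s+8w^2)$ this is
$$x'y=s^3+w^2(3s+4w^2)^2=(s+w^2)(s+4w^2)^2 .$$
The substitution $x'=(s+4w^2)x$, with Jacobian $s+4w^2$, leads to $xy=(s+w^2)(s+4w^2)$, which is $P$. By section~\ref{sec_monomial} this finishes the proof for all monomial groups.

\subsection{The simple groups}

We reduce both groups to one normal form. The substitutions are charts of blow-ups of the hypersurface, the operation by which these quotients were first resolved in~\cite{Roan, Markushevich}.

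\begin{lemma}\label{lem_normal}
Let $\alpha,\beta,\gamma,\delta$ be constants with $\beta\gamma\delta\neq0$, and put $p=\gamma m+\delta b$. There is a volume preserving birational morphism from $P$ to the hypersurface
\begin{equation}\label{eq_normal}
k^2=bv^2+\alpha m^2pv+\beta m^3p^2
\end{equation}
in the space with coordinates $b,m,v,k$.
\end{lemma}

\begin{proof}
Set $w=k/v$ and $y=mp/v$. Then~\eqref{eq_normal} says that $b=w^2-\alpha my-\beta my^2$. For $x=v+\delta m^2(\alpha+\beta y)$ the equality $vy=mp$ becomes
$$xy=m(\gamma m+\delta w^2),$$
which is $P$. The functions $b,m,v$ and $k=vw$ are polynomials in $x,y,m,w$, so we have a birational morphism. Since $v=mp/y$ and $p$ depends only on $b$ and $m$,
\[\frac{db\wedge dm\wedge dv}{2k}=-\frac{db\wedge dm\wedge dy}{2wy}=-\frac{dw\wedge dm\wedge dy}{y}.\qedhere\]
\end{proof}

\subsubsection{The 60-element group}
By~\cite[Part~II, Ch.~IV]{Klein} the invariants are generated by forms $A,B,C,D$ of degrees $2,6,10,15$, with the relation
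$$D^2=C^3-1728B^5+720AB^3C-80A^2BC^2+64A^3(5B^2-AC)^2 .$$
Substitute $B=bc$, $C=bc^2$, $D=bc^2k$ and divide by the Jacobian $b^2c^4$. With $\theta=108b^2-45Ab+5A^2$ the result is
$$k^2=bc^2-16bc\theta+64A^3(A-5b)^2 .$$
Put $v=c-8\theta$ and use the identity $A^3(A-5b)^2-b\theta^2=(A-9b)^3(A-4b)^2$. We get
$$k^2=bv^2+64m^3p^2,\qquad m=A-9b,\quad p=m+5b,$$
which has the form~\eqref{eq_normal}.

\subsubsection{The 168-element group}
The invariants are generated by forms $f,h,C,K$ of degrees $4,6,14,21$. Their relation, see~\cite[Sect.~2.4]{Bauer}, is
\begin{multline*}
K^2=C^3+88f^2hC^2+(1008fh^4+1088f^4h^2-256f^7)\,C\\
-1728h^7+60032f^3h^5-22016f^6h^3+2048f^9h .
\end{multline*}
Substitute $h=fs$, $C=2f^2(g+9s^3)$, $K=\sqrt8\,f^3k'$. The Jacobian is a constant multiple of $f^6$. Dividing by $8f^6$ and replacing the coordinate $f$ by $u=4f+s^2$, we obtain
$$k'^2=g^3+s(11u+16s^2)g^2-u(u+8s^2)(u-28s^2)g+su^2(u-28s^2)^2 .$$
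Next substitute $g=um$, $k'=uk$ and divide by the Jacobian $u^2$. With $p=m+7s$ this gives
$$k^2=(s-m)u^2+p(m^2+4ms-8s^2)u+16s^3p^2 .$$
Finally, in the coordinates $b=s-m$ and $v=u-2p(m+2s)$ the equation is
$$k^2=bv^2-3m^2pv-2m^3p^2,\qquad p=8m+7b .$$
This again has the form~\eqref{eq_normal}, and the proof of Proposition~\ref{prop_maps} is complete.

\begin{thebibliography}{99}

\bibitem{Bauer} T.~Bauer, S.~Di~Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu, T.~Szemberg, \emph{Negative curves on symmetric blowups of the projective plane, resurgences and Waldschmidt constants}, arXiv:1609.08648.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

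\bibitem{Blichfeldt} H.~F.~Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem{BW} G.~Brown, M.~Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.

\bibitem{CI} A.~Craw, A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. 124 (2004), 259--307.

\bibitem{DG} M.~Donten-Bury, M.~Grab, \emph{Crepant resolutions of 3-dimensional quotient singularities via Cox rings}, arXiv:1701.09149.

\bibitem{HK} Y.~Hu, S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem{Ito} Y.~Ito, \emph{Crepant resolution of trihedral singularities and the orbifold Euler characteristic}, Internat. J. Math. 6 (1995), 33--43.

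\bibitem{IR} Y.~Ito, M.~Reid, \emph{The McKay correspondence for finite subgroups of $\SL(3,\bC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem{KM} S.~Katz, D.~R.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992), 449--530.

\bibitem{Klein} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem{Kollar} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem{Laufer} H.~Laufer, \emph{On $\bC\bP^1$ as an exceptional set}, in: Recent developments in several complex variables, Ann. of Math. Stud. 100, 1981, 261--275.

\bibitem{Markushevich} D.~Markushevich, \emph{Resolution of $\bC^3/H_{168}$}, Math. Ann. 308 (1997), 279--289.

\bibitem{NS} \'A.~Nolla de Celis, Y.~Sekiya, \emph{Flops and mutations for crepant resolutions of polyhedral singularities}, Asian J. Math. 21 (2017); arXiv:1108.2352.

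\bibitem{Reid} M.~Reid, \emph{Minimal models of canonical 3-folds}, in: Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. 1, 1983, 131--180.

\bibitem{YPG} M.~Reid, \emph{Young person's guide to canonical singularities}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, 1987, 345--414.

\bibitem{Roan} S.-S.~Roan, \emph{On $c_1=0$ resolution of quotient singularity}, Internat. J. Math. 5 (1994), 523--536.

\bibitem{Saito} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem{Wemyss} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. 211 (2018), 435--521.

\bibitem{Yamagishi} R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, arXiv:2209.11901.

\bibitem{YY} S.~S.-T.~Yau, Y.~Yu, \emph{Gorenstein quotient singularities in dimension three}, Mem. Amer. Math. Soc. 105 (1993), no.~505.

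\end{thebibliography}

\end{document}
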